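\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\N}{{\bf N}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{{\bf e}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newenvironment{stm}[1]{\par\bigskip\noindent{\bf #1.}$-$ \itshape}{\par\medskip}
\newcommand{\sub}[2]{\subsection*{#1}{\bf #2}\par\smallskip}

\begin{document}

\title[Vanishing coefficients of modular functions]{A Skolem--Mahler--Lech theorem and non lacunarity for modular functions of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gun and Oesterl\'e proved that a lacunary modular function of real weight, for a finite index subgroup of $\SL_2(\Z)$ and any multiplier, has no pole in the upper half plane or at the cusps. We show that it is moreover a congruence form of integral or half-integral weight. Any modular function which is not such a form has a positive proportion of non-zero coefficients in every interval $[x,x+C\log x]$ with $x$ large. When the multiplier has infinite order, for instance when the weight is irrational, we determine the shape of the set of vanishing coefficients: up to a finite set it is a union of residue classes, to an explicit and optimal modulus.
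\end{abstract}

\maketitle

\section*{Introduction}

Let $\HH$ be the upper half plane, $k$ a real number and $\Gamma$ a subgroup of finite index in $\SL_2(\Z)$. We write $\e(z)=e^{2\pi iz}$. Our setting is that of Gun and Oesterl\'e \cite{GO}.

\begin{stm}{Definition 1}
A {\em modular function of weight $k$ for $\Gamma$} is a meromorphic function $f$ on $\HH$ such that:

$a)$ $|f(\gamma z)|=|cz+d|^k|f(z)|$ for all $\gamma=\mat abcd\in\Gamma$;

$b)$ for all $\gamma=\mat abcd\in\SL_2(\Z)$, the function $(cz+d)^{-k}f(\gamma z)$ is holomorphic for ${\rm Im}(z)$ large, and only finitely many negative exponents occur in its Fourier expansion.
\end{stm}

If no negative exponent occurs in $b)$, one calls $f$ {\em finite at the cusps}. For ${\rm Im}(z)$ large we have
$$
f(z)=\sum_{\lambda\in\Lambda}a(\lambda)\,\e(\lambda z),
$$
where $\Lambda$ is a coset of $h^{-1}\Z$ in $\R$ for some integer $h\geqslant1$. We put $a(\lambda)=0$ for real $\lambda\notin\Lambda$. One calls $f$ {\em lacunary} if the number of $\lambda\leqslant x$ with $a(\lambda)\ne0$ is ${\rm o}(x)$, and {\em strongly non-lacunary} if $a(\lambda)\neq 0$ along a whole infinite arithmetic progression.

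Suppose that $f\ne0$, and let $\eta$ be the Dedekind eta function. By $a)$ we can write
\begin{equation}\label{fg}
f=\eta^{2k}g,\qquad g(\gamma z)=\chi(\gamma)g(z)\quad(\gamma\in\Gamma),
\end{equation}
where $\chi$ is a unitary character of $\Gamma$.

\begin{stm}{Definition 2}
We say that the multiplier of $f$ has {\em finite order} if $k\in\Q$ and $\chi$ has finite order, and that it has {\em infinite order} otherwise. We say that $f$ is {\em of congruence type} if $2k\in\Z$ and $g$ is invariant under a congruence subgroup. We say that $f$ is {\em classical} if it is of congruence type, holomorphic on $\HH$ and finite at the cusps.
\end{stm}

Thus the classical $f$ are the usual holomorphic modular forms of integral or half-integral weight for congruence subgroups. For given $\Gamma$, only countably many pairs $(k,\chi)$ give a multiplier of finite order.

The main result of \cite{GO} is that a lacunary $f$ is holomorphic on $\HH$, finite at the cusps and of weight $\geqslant0$, and that a function holomorphic on $\HH$ with a pole at a cusp is strongly non-lacunary. The proof rests on the exponential growth of the coefficients caused by a pole. Our theorems need no pole. In all three, $f$ is a non-zero modular function of weight $k$ for $\Gamma$.

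\begin{stm}{Theorem 1}
Suppose that the multiplier of $f$ has infinite order. Let $N$ be the largest integer such that $\Gamma\subset\Gamma_0(N)$. Then, in each class $\lambda_0+N\Z$, either $a(\lambda)=0$ for all $\lambda$, or $a(\lambda)\ne0$ for all sufficiently large $\lambda$. In particular $f$ is strongly non-lacunary.
\end{stm}

For example, a non-zero cusp form of irrational weight for $\SL_2(\Z)$ has $a(\lambda)\neq0$ for all large $\lambda\in\Lambda$. The modulus $N$ is optimal for every $\Gamma$, as $\eta(Nz)^{2k}$ with $k$ irrational shows. The example $f=\eta$ shows that the hypothesis cannot be dropped.

\begin{stm}{Theorem 2}
Suppose that $f$ is not classical. There exist $c>0$ and $C>1$ such that
\begin{equation}\label{short}
\#\{\lambda\mid x<\lambda\leqslant x+y,\ a(\lambda)\ne0\}\geqslant cy
\qquad\text{for } x\geqslant C,\ y\geqslant C\log x .
\end{equation}
\end{stm}

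Combined with results of Serre \cite{Se} and of Serre and Stark \cite{SS}, this gives the following classification.

\begin{stm}{Theorem 3}
If $f$ is lacunary, it is classical; in particular $2k$ is an integer. When $k\notin\{\frac32,\frac52,\frac72,\dots\}$, $f$ is lacunary if and only if it is classical and one of the following holds:

$a)$ $k\in\{0,\frac12,1\}$;

$b)$ $k\geqslant2$ and, for some integer $L\geqslant1$, $f(Lz)$ is a linear combination of cusp forms of CM-type.
\end{stm}

Two questions are not settled here. We do not classify the lacunary classical forms of weight $\frac32,\frac52,\dots$; for those of level one with the eta multiplier, see the recent work of Wang \cite{W}. Nor do we know whether every non-classical $f$ whose multiplier has finite order is strongly non-lacunary. Note also that our proof of theorem~1 gives no effective bound for the last exceptional $\lambda$.

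\medskip
Theorem 1 occupies sections 1 to 3. Section 1 gives a criterion, at a single prime $p$, for a power series to satisfy the conclusion of the Skolem--Mahler--Lech theorem. It uses Skolem's method of $p$-adic interpolation, which was applied to certain recurrences with polynomial coefficients by Bell, Burris and Yeats \cite{BBY}. Section 2 produces a suitable prime by means of the rank one case of Grothendieck's $p$-curvature conjecture, due to D.~and G.~Chudnovsky \cite{CC}. Section 3 lowers the modulus to $N$. For earlier non-vanishing results on the powers of $\eta$ with special non-integral exponents, see Heim and Neuhauser \cite{HN}.

\medskip
Section 4 contains a gap theorem for $p$-adic power series which are algebraic over the bounded ones. In section 5 we deduce theorems 2 and 3 from it, from the solution of the unbounded denominators conjecture by Calegari, Dimitrov and Tang \cite{CDT}, which we extend to rational weights, and from \cite{GO}.

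\section*{{\S 1.} Skolem's method for series with\\ integral logarithmic derivative}

\sub{1.0}{Assumptions and notations}

Throughout the paper, $\theta$ denotes the derivation $t\,\frac d{dt}$. In this section, $p$ is a prime and $K$ is a field of characteristic $0$, complete for a valuation $v$ with $v(K^*)=\Z$ and $v(p)=1$. Its ring of integers is $\OO$; its residue field need not be finite or perfect. We consider a series $F=\sum a_nt^n\in1+tK[[t]]$ and write $\theta F/F=\sum_{n\geqslant1}b_nt^n$. We assume that:

$a)$ all the $b_n$ belong to $\OO$;

$b)$ $b_{pn}\not\equiv b_n^p \pmod p$ for some $n$ with $1\leqslant n\leqslant p/2$.

\sub{1.1}{Extraction of an exponential}

\begin{stm}{Lemma 1}
Let $U\in1+t\OO[[t]]$ and $\theta U/U=\sum u_nt^n$. Then $u_{pn}\equiv u_n^p\pmod p$ for all $n\geqslant 1$.
\end{stm}

By truncation we may suppose that $U$ is a polynomial. Its reduction factors as $\prod(1-\alpha_it)$ over an algebraic closure of the residue field, and $u_n$ reduces to $-\sum\alpha_i^n$. The lemma follows.

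\begin{stm}{Lemma 2}
We have $F=\exp(ct^d)\sum_{n\geqslant0}w_nt^n$ for some integer $d\geqslant1$ and some $c\in K$ with $v(c)=-1$, where
$$
v(w_n)\geqslant-n(\rho-\epsilon),\qquad \rho=\frac p{d(p-1)},
$$
for some $\epsilon>0$ and all $n\geqslant 0$.
\end{stm}

By $b)$ and lemma 1, the $a_n$ with $n\leqslant p^2/2$ are not all in $\OO$. Let $d\leqslant p^2/2$ be the least index with $a_d\notin\OO$, and let $U=\sum_{n<d}a_nt^n$. Then
$$
F=U\exp\Big(\sum_{n\geqslant d}c_nt^n\Big),\qquad c_d=a_d .
$$
Since $\theta F/F$ and $\theta U/U$ have coefficients in $\OO$, we have $v(c_n)\geqslant-v(n)$. As $c_d\notin\OO$, it follows that $d=pm$ with $1\leqslant m\leqslant p/2$, and that $c=c_d$ has valuation $-1$.

For $n>d$ we have
\begin{equation}\label{dominant}
n\rho-v(n)-\frac1{p-1}=\frac1{p-1}\Big(\frac nm-1-(p-1)v(n)\Big)>0 .
\end{equation}
Indeed, if $v(n)\leqslant1$ this follows from $n/m>p$, and if $v(n)=e\geqslant2$ we have $n/m\geqslant2p^{e-1}\geqslant pe>1+(p-1)e$. The quotient of \eqref{dominant} by $n$ tends to $\rho$. Hence there is $\epsilon$ with $0<\epsilon<\rho$ such that
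$$
v(c_n)\geqslant\frac1{p-1}-n(\rho-\epsilon)\qquad\text{for all }n>d .
$$
Since $v(j!)\leqslant j/(p-1)$, the coefficient of $t^n$ in $\exp(\sum_{n>d}c_nt^n)$ has valuation at least $-n(\rho-\epsilon)$. Multiplication by $U$ preserves this bound, which proves the lemma.

\sub{1.2}{Interpolation of the coefficients}

\begin{stm}{Proposition 1}
Under the assumptions of subsection 1.0, there is an integer $M\geqslant1$ such that, in each class of $\N$ modulo $M$, either all the $a_n$ vanish or only finitely many do.
\end{stm}

Fix $s$ with $0\leqslant s<d$. By lemma 2, we have for all $J\in\N$
\begin{equation}\label{mahler}
a_{s+dJ}=\frac{c^J}{J!}\sum_{i\geqslant0}\beta_i\binom Ji,
\qquad \beta_i=w_{s+di}\,c^{-i}\,i!\,.
\end{equation}
As $d\rho=1+\frac1{p-1}$ and $v(i!)=\frac i{p-1}-{\rm O}(\log i)$, we get
$v(\beta_i)\geqslant d\epsilon i-{\rm O}(\log i)$ when $i\to\infty$.

The sum in \eqref{mahler} is therefore a locally analytic function of $J\in\Z_p$. This is a theorem of Amice \cite{Am}; here is the argument. Choose $e\geqslant1$ with $p^{-e}<d\epsilon$, and let $0\leqslant J_0<p^e$. For each $l\leqslant e$, at least $[i/p^l]$ of the polynomials $J_0-j+p^eX$, where $0\leqslant j<i$, are divisible by $p^l$. Hence the coefficients of the polynomial $\binom{J_0+p^eX}i$ have valuation at least
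$$
\sum_{l=1}^e[i/p^l]-v(i!)\geqslant-ip^{-e}.
$$
So $\sum_i\beta_i\binom{J_0+p^eX}i$ converges, for the Gauss norm, to a power series in $X$ whose coefficients tend to $0$. By Strassmann's theorem, this series is zero or has finitely many zeros in $\OO$. The proposition follows, with $M=dp^e$.

\section*{{\S 2.} The choice of a prime}

\sub{2.0}{Assumptions and notations}

In sections 2 and 3, $f=\eta^{2k}g$ is a non-zero modular function for $\Gamma$ whose multiplier has {\em infinite order}. Replacing $\Gamma$ by $\pm\Gamma$ does not change $N$, so we assume that $-1\in\Gamma$. Let $X$ be the compactification of $\Gamma\backslash\HH$, let $h$ be the width of the cusp $\infty$, and let $t=\e(z/h)$, a local parameter there. We write
$$
f(z)=a(\lambda_1)\,\e(\lambda_1z)\,F(t),\qquad F\in1+t\C[[t]],\qquad \theta F/F=\sum_{n\geqslant1}b_nt^n .
$$

By \eqref{fg} and condition $b)$ of definition 1, $\omega=dg/g$ is a meromorphic differential on $X$ with at most simple poles. Let $D$ be the reduced divisor formed by these poles and $\infty$. We write the expansion of any $\xi\in H^0(X,\Omega^1(D))$ as $\sum_{n\geqslant0}\xi(n)t^n\,dt/t$. Let $\sum_{n\geqslant1}\varepsilon(n)t^n$ be the series $\theta U/U$ for $U=\prod_{n\geqslant1}(1-t^{hn})^2$. It has integer coefficients and equals $h(E_2-1)/12$, where $E_2$ is the normalized Eisenstein series of weight $2$. We have
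\begin{equation}\label{bn}
b_n=k\,\varepsilon(n)+\omega(n)\qquad(n\geqslant1).
\end{equation}

\sub{2.1}{An integral model}

Let $\omega_1,\dots,\omega_r$ be a basis of $H^0(X,\Omega^1(D))$.

\begin{stm}{Lemma 3}
The $r+1$ sequences $(\varepsilon(n))_{n\geqslant1}$ and $(\omega_i(n))_{n\geqslant1}$ are linearly independent over $\C$.
\end{stm}

A linear relation gives an identity $\alpha E_2+\varphi=\beta$, where $\alpha,\beta\in\C$ and $\varphi(z)dz$ is a combination of the $\omega_i$. Apply to it, in weight $2$, a matrix $\mat abcd\in\Gamma$ with $c\ne0$, and subtract. We get
$$
\frac{6c\,\alpha}{\pi i(cz+d)}=\beta\big((cz+d)^{-2}-1\big).
$$
Hence $\alpha=\beta=0$, and then $\varphi=0$. This proves the lemma.

\medskip
We fix $n_1$ and a non-zero minor $\delta$ of size $r+1$ of the matrix formed by the first $n_1$ terms of these sequences. All our data are of finite type, so we can choose a finitely generated subring $A$ of $\C$ with the following properties:

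(i) $A$ is smooth over $\Z$ and contains $k$ and the inverses of $\delta$, $h$ and $(2n_1)!$;

(ii) $X$ comes from a smooth projective curve over $A$ with geometrically connected fibres, and the points of $D$ come from disjoint sections;

(iii) the $\omega_i$ form a basis of $H^0(\Omega^1(D))$ over $A$ and on every fibre, and $\omega$ is an $A$-linear combination of them;

(iv) $t$ is a formal parameter along the section $\infty$.

\noindent
For (iv), let $u$ be an algebraic parameter along this section and $j$ the modular invariant. After enlarging $A$, we have $(1/j)^{1/h}\in uA[[u]]^*$. On the other hand $(1/j)^{1/h}\in t+t^2\Z[1/h][[t]]$, so that $A[[u]]=A[[t]]$. Smoothness in (i) is obtained at the end by inverting one more element. By \eqref{bn}, all the $b_n$ lie in $A$.

\sub{2.2}{Failure of a congruence}

We shall use two known theorems (see \cite{CL}, th\'eor\`emes 2.2 and 2.6).

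-- (Kronecker) An algebraic number whose reduction modulo almost every prime ideal lies in the prime field is rational.

-- (D. and G. Chudnovsky \cite{CC}) Let $\xi$ be a differential form on a smooth curve over a number field. If its reduction modulo almost every prime ideal is of the form $d\varphi/\varphi$, with $\varphi$ a rational function, then so is $n\xi$ for some integer $n\geqslant1$.

\begin{stm}{Proposition 2}
There exist a prime number $p$, a prime ideal $\mathfrak p$ of $A$ minimal over $pA$, and an integer $n$ with $1\leqslant n\leqslant n_1$, such that $b_{pn}\not\equiv b_n^p\pmod{\mathfrak p}$.
\end{stm}

Suppose the contrary. Let $\mathfrak m$ be a maximal ideal of $A$, and $p$ the characteristic of the finite field $A/\mathfrak m$. Since $\mathfrak m$ contains a prime ideal minimal over $pA$, we have $b_{pn}=b_n^p$ in $A/\mathfrak m$ for $n\leqslant n_1$.

Let $\mathcal C$ be the Cartier operator on the fibre at $\mathfrak m$. It preserves $H^0(\Omega^1(D))$, it satisfies $(\mathcal C\xi)(n)^p=\xi(pn)$, and its fixed points are the forms $d\varphi/\varphi$. Let $k'$ be the $p$-th root of $k$ in $A/\mathfrak m$. By lemma 1 we have $\varepsilon(pn)=\varepsilon(n)^p$ in $A/\mathfrak m$, so \eqref{bn} gives $b_{pn}=\big(k'\varepsilon(n)+(\mathcal C\omega)(n)\big)^p$. Therefore
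$$
(k'-k)\,\varepsilon(n)+(\mathcal C\omega-\omega)(n)=0\qquad(1\leqslant n\leqslant n_1).
$$
As $\delta$ is invertible, $k'=k$ and $\mathcal C\omega=\omega$. Thus, modulo every maximal ideal of $A$, the weight $k$ lies in the prime field and $\omega$ is of the form $d\varphi/\varphi$.

The ring $A$ may contain transcendental numbers, so we specialize (compare the general reduction to number fields in \cite{An}). The set $S$ of ring homomorphisms $s:A\to\C$ is a complex manifold. Those with values in $\overline\Q$ are dense in $S$, since a smooth variety over $\Q$ is locally \'etale over an affine space. For such an $s$, the ring $s(A)$ lies in a number field and is integral at almost all its primes. The two theorems above then apply to $s(k)$ and to the form $\omega_s$ on the fibre $X_s$. We find that $s(k)\in\Q$ and that the periods of $\omega_s$ on $X_s\setminus D_s$ lie in $2\pi i\Q$.

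Over a small ball in $S$ centred at the inclusion $A\subset\C$, the family $X_s\setminus D_s$ is topologically trivial. For any loop $\sigma$, the functions $s\mapsto s(k)$ and $s\mapsto\frac1{2\pi i}\int_\sigma\omega_s$ are holomorphic on this ball and take rational values on a dense subset. They are thus real valued, hence constant, hence rational everywhere on the ball. So $k\in\Q$, and $\chi(\gamma)=\exp\int_z^{\gamma z}\omega$ is a root of unity for each $\gamma\in\Gamma$. Since $\Gamma$ is finitely generated, the multiplier has finite order. This contradiction proves the proposition.

\begin{stm}{Corollary}
There is an integer $M\geqslant1$, divisible by $N$, such that in each class $\lambda_0+M\Z$ either $a(\lambda)=0$ for all $\lambda$, or $a(\lambda)\ne0$ for all large $\lambda$.
\end{stm}

By (i), we have $p>2n_1$, and $A_{\mathfrak p}$ is a discrete valuation ring with uniformizer $p$. The coefficients of $F=\exp(\sum b_nt^n/n)$ lie in its fraction field. Over the completion of this field, $F$ satisfies the assumptions of subsection 1.0. We apply proposition 1 and replace $M$ by $MN$.

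\section*{{\S 3.} The modulus of the progressions}

\sub{3.0}{Assumptions and notations}

We keep those of subsection 2.0. For $x\in\Q$, let $u_x=\mat1x01$ and $\Gamma_x=\Gamma\cap u_x^{-1}\Gamma u_x$, a subgroup of finite index. The absolute value of $f(z+x)/f(z)$ is invariant under $\Gamma_x$, so this quotient transforms by a character $\chi_x$ of $\Gamma_x$. Let $H$ be the set of $x\in\Q$ for which $f(z+x)/f(z)$ is invariant under some finite index subgroup of $\SL_2(\Z)$; equivalently, $\chi_x$ has finite order. It is a subgroup of $\Q$ containing $h\Z$.

\sub{3.1}{Translations which almost preserve the multiplier}

For a finite index subgroup $\Gamma'$, let $\mathcal H(\Gamma')$ be the space of differential forms $\varphi_1dz+\overline{\varphi_2dz}$, where $\varphi_1$ is a holomorphic modular form and $\varphi_2$ a cusp form of weight $2$ for $\Gamma'$. By the Eichler--Shimura theorem in weight $2$, the map sending $\xi$ to its periods $\gamma\mapsto\int_z^{\gamma z}\xi$ is an isomorphism from $\mathcal H(\Gamma')$ onto ${\rm Hom}(\Gamma',\C)$.

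\begin{stm}{Proposition 3}
We have $H\subset N^{-1}\Z$.
\end{stm}

Write $\chi=\e(\phi)$ with $\phi:\Gamma\to\R/\Z$. Since the multiplier has infinite order, there is a $\Q$-linear map $\ell:\R\to\Q$ with $\ell(1)=0$ such that $\ell(k)$ and $\ell\circ\phi$ are not both zero. Let $\xi\in\mathcal H(\Gamma)$ have periods $\ell\circ\phi$, and put
$$
\Xi=\frac{\ell(k)}{12}\Big(E_2(z)-\frac3{\pi\,{\rm Im}(z)}\Big)dz+\xi .
$$
This form is invariant under $\Gamma$. It is not zero: if $\ell(k)\ne0$ it is not closed, and otherwise it equals $\xi\ne0$.

Let $x\in H$ and $\Delta=\eta^{24}$. The form
$$
\frac1{12}\big(E_2(z+x)-E_2(z)\big)dz=\frac1{24\pi i}\,d\log\frac{\Delta(z+x)}{\Delta(z)}
$$
belongs to $\mathcal H(\Gamma_x)$, and its periods $\rho(\gamma)$ are rational. By \eqref{fg}, we have
$$
\chi_x(\gamma)=\e\big(k\rho(\gamma)+\phi(u_x\gamma u_x^{-1})-\phi(\gamma)\big)\qquad(\gamma\in\Gamma_x).
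$$
This is a root of unity, so $\ell(k)\rho(\gamma)+\ell\phi(u_x\gamma u_x^{-1})-\ell\phi(\gamma)=0$. The left hand side is the period along $\gamma$ of $u_x^*\Xi-\Xi\in\mathcal H(\Gamma_x)$. Hence $u_x^*\Xi=\Xi$.

The stabilizer $G$ of $\Xi$ in $\SL_2(\R)$ is a closed subgroup containing $\Gamma$ and $u_x$. It is not all of $\SL_2(\R)$, since the half turn about a point of $\HH$ acts by $-1$ on the cotangent space at that point. Its Lie algebra is stable under the Zariski dense group $\Gamma$, hence is an ideal, hence is $0$. So $G$ is discrete. As $\Gamma$ has finite covolume, it has finite index in $G$.

For $\gamma=\mat abcd\in\Gamma$, some power of $u_x\gamma$ therefore lies in $\SL_2(\Z)$. The trace $a+d+cx$ of $u_x\gamma$ is then an algebraic integer, so $cx\in\Z$. Since $N$ is the greatest common divisor of these entries $c$, we get $Nx\in\Z$.

\sub{3.2}{Proof of theorem 1}

Let $M$ be as in the corollary to proposition 2. It suffices to show that if $a$ vanishes on $\lambda_0+M\Z$, then it vanishes on $\lambda_0+N\Z$. We may suppose that $\lambda_0\in\lambda_1+h^{-1}\Z$. By orthogonality of characters, the assumption means that
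$$
\sum_{x\in M^{-1}\Z/h\Z}\e(-\lambda_0x)\,\frac{f(z+x)}{f(z)}=0 .
$$
Choose a finite index subgroup $\Gamma'$ on which the finitely many characters $\chi_x$ involved are defined, and on which those with $x\in H$ are trivial. The others remain non-trivial on $\Gamma'$. Eigenspaces of $\Gamma'$ for distinct characters are in direct sum, so
$$
\sum_{x\in(H\cap M^{-1}\Z)/h\Z}\e(-\lambda_0x)f(z+x)=0 .
$$
For $\lambda\in\lambda_0+N\Z$, proposition 3 gives $\e((\lambda-\lambda_0)x)=1$ for all $x\in H$. The coefficient of $\e(\lambda z)$ in the last sum is thus a positive multiple of $a(\lambda)$. Hence $a(\lambda)=0$, and theorem 1 is proved.

\section*{{\S 4.} Gaps in algebraic $p$-adic series}

\sub{4.0}{Assumptions and notations}

In this section, $K$ is a finite extension of $\Q_p$ with ring of integers $\OO$ and $|p|=1/p$, and $\mathcal M$ is the fraction field of $\OO[[t]]$. We consider a series $F=\sum a_nt^n\in K[[t]]$ which is {\em algebraic over $\mathcal M$} and has {\em radius of convergence $R<1$}. We put
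$$
A(n)=\max_{m\leqslant n}|a_m| .
$$
We shall see that $A(n)$ grows steadily, and that it can only do so if many $a_n$ are non-zero.

\sub{4.1}{The differential equation}

The finite extension $\mathcal M(F)$ is stable under $\theta$. Let
$$
L=\sum_{i=0}^dg_i\theta^i=\sum_{j\geqslant0}t^jP_j(\theta)
$$
be a non-zero operator over $\mathcal M$ of least order $d$ with $LF=0$. We normalize it so that the $g_i$ lie in $\OO[[t]]$ and are not all divisible by $t$. The $P_j$ are then polynomials over $\OO$ of degree $\leqslant d$, and $P_0\ne0$. Let $\mathcal N$ be a Galois closure of $\mathcal M(F)$ over $\mathcal M$. The derivation $\theta$ extends uniquely to algebraic extensions, so it commutes with their automorphisms.

\begin{stm}{Lemma 4}
$a)$ $L$ has solutions $y_1,\dots,y_d\in\mathcal N$ such that the matrix $W=(\theta^jy_i)_{0\leqslant j<d,\,1\leqslant i\leqslant d}$ is invertible.

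$b)$ $P_0$ has degree $d$ and its roots are rational.
\end{stm}

The elements $F,\dots,\theta^{d-1}F$ are linearly independent over $\mathcal M$. By Galois theory, the matrix $(\sigma\theta^jF)$, where $\sigma$ runs over ${\rm Gal}(\mathcal N/\mathcal M)$ and $j<d$, has rank $d$. Suitable conjugates of $F$ thus satisfy $a)$.

Embed $\mathcal N$ in the field of Puiseux series over $\overline K$. The $y_i$ span a $\overline K$-space of dimension $d$, whose non-zero elements have $d$ distinct orders in $t$. Each of these rational numbers is a root of $P_0$. This proves $b)$.

\sub{4.2}{A lower bound for $L$ on polynomials}

Fix $r$ with $R<r<1$ and $r\notin p^{\Q}$. Let $E$ be the ring of series $Y=\sum_{j\in\Z}Y_jt^j$ over $K$ such that $|Y_j|r^j\to0$ when $j\to\pm\infty$, and put $|Y|=\max|Y_j|r^j$. If $Y\ne0$, the maximum is attained at a single index $\nu(Y)$, so $Y$ is a monomial times an element at distance $<1$ from $1$. Hence $E$ is a complete valued field. It contains $\mathcal M$, and $|\theta Y|\leqslant|Y|$. We extend the absolute value to an algebraic closure $\overline E$, in which we embed $\overline K$ and $\mathcal N$.

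\begin{stm}{Lemma 5}
There exist $C>0$ and a finite set $\Sigma\subset\Z$ with the following property. For $n\geqslant1$, every non-zero $Y\in K[t]$ of degree $\leqslant n$ with $\nu(Y)\notin\Sigma$ satisfies $|Y|\leqslant Cn\,|LY|$.
\end{stm}

Let $E'=E\mathcal N$, a Galois extension of $E$ of some degree $m$. We use variation of constants. Define $c_1,\dots,c_d\in E'$ by
$$
\theta^jY=\sum_ic_i\,\theta^jy_i\qquad(0\leqslant j<d).
$$
Then $c_i=\sum_je_{ij}\theta^jY$ and $\theta c_i=e_i\,LY$, where $(e_{ij})=W^{-1}$ and $e_i=e_{i,d-1}/g_d$ do not depend on $Y$. Multiplying the $y_i$ by a constant, we may assume that $|e_{ij}|\leqslant1$ and $|e_i|\leqslant1$. Thus $|c_i|\leqslant|Y|$ and $|\theta c_i|\leqslant|LY|$. We fix $\delta>0$ with $\delta^{1/m}\max|y_i|<1$.

Let $c$ be one of the $c_i$, and write
$$
\prod_{\sigma\in{\rm Gal}(E'/E)}(T-\sigma c)=T^m+\sum_{l=1}^ms_lT^{m-l},\qquad s_l=\sum_js_{l,j}t^j\in E .
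$$
Since the $\sigma$ are isometries commuting with $\theta$, we have $|\theta s_l|\leqslant|Y|^{l-1}|LY|$. Moreover, $s_l$ is a homogeneous polynomial of degree $l$ in $Y,\dots,\theta^{d-1}Y$, whose coefficients lie in $E$ and do not depend on $Y$. Choose an integer $B\geqslant0$ such that these finitely many coefficients, for all $i$ and $l$, are within $\delta$ of Laurent polynomials with exponents in $[-B,B]$. Put $n'=mn+B$. We obtain
$$
|s_{l,j}|\,r^j\leqslant
\begin{cases}
\delta\,|Y|^l&\text{if } j\notin[-n',n'],\\
n'\,|Y|^{l-1}|LY|&\text{if } j\in[-n',n'],\ j\ne0,
\end{cases}
$$
the second bound because $j$ then has $p$-adic absolute value at least $1/n'$.

Suppose that $n'|LY|\leqslant\delta|Y|$. Then $|s_l-s_{l,0}|\leqslant\delta|Y|^l$. The polynomial $Q=T^m+\sum s_{l,0}T^{m-l}\in K[T]$ therefore satisfies $|Q(c)|\leqslant\delta|Y|^m$, so one of its roots is within $\delta^{1/m}|Y|$ of $c$. Call this root $\kappa_i\in\overline K$ when $c=c_i$. As $Y=\sum c_iy_i$, we get
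$$
\Big|Y-\sum\kappa_iy_i\Big|<|Y|,\qquad\text{hence}\qquad |Y|=\Big|\sum\kappa_iy_i\Big| .
$$
Non-zero elements of $\overline E$ whose absolute values are distinct modulo $p^{\Q}$ are linearly independent over $\overline K$. So the absolute values of the non-zero elements of $\sum\overline Ky_i$ fall into at most $d$ classes modulo $p^{\Q}$. Since $|Y|\in r^{\nu(Y)}p^{\Q}$ and $r\notin p^{\Q}$, the index $\nu(Y)$ belongs to a fixed set $\Sigma$ of at most $d$ integers. The lemma follows, with $C=(m+B)/\delta$.

\sub{4.3}{Counting the non-zero coefficients}

\begin{stm}{Proposition 4}
Under the assumptions of subsection 4.0, there exist $c>0$ and $C>0$ such that, for all integers $x\geqslant C$ and $y\geqslant1$,
$$
\#\{n\mid x<n\leqslant x+y,\ a_n\ne0\}\geqslant cy-C\log(x+y).
$$
\end{stm}

Let $S$ be the set on the left, and $F_n=\sum_{m\leqslant n}a_mt^m$. Since $r>R$, the numbers $|a_m|r^m$ are unbounded, so $\nu(F_n)\to\infty$ and lemma 5 applies to $F_n$ for large $n$. The series $LF_n=-L(F-F_n)$ is divisible by $t^{n+1}$, and its coefficients are bounded by $A(n)$. Taking $n=x+y$, we get for large $x$
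$$
A(x)r^x\leqslant|F_n|\leqslant Cn\,|LF_n|\leqslant Cn\,A(n)r^n .
$$
In other words,
\begin{equation}\label{lower}
\log\frac{A(x+y)}{A(x)}\geqslant y\log\frac1r-{\rm O}(\log(x+y)).
\end{equation}

On the other hand, $LF=0$ gives $P_0(n)a_n=-\sum_{j=1}^nP_j(n-j)a_{n-j}$. For large $n$ we have $0<|P_0(n)|\leqslant1$, hence $A(n)\leqslant|P_0(n)|^{-1}A(n-1)$. When $a_n=0$, we have $A(n)=A(n-1)$. Therefore
\begin{equation}\label{upper}
\log\frac{A(x+y)}{A(x)}\leqslant\sum_{n\in S}\log|P_0(n)|^{-1}.
\end{equation}
By lemma 4, $P_0(n)$ is a constant times a product of $d$ factors $\alpha n-\beta$, with $\alpha\geqslant1$ and $\beta$ coprime integers. Such a factor is divisible by $p^l$ for at most $yp^{-l}+1$ integers $n$ in $]x,x+y]$, and for none if $p^l>\alpha(x+y)-\beta$. So for each $e\geqslant1$, the sum of its $p$-adic valuations over $n\in S$ is at most
$$
e\,\#S+yp^{-e}+{\rm O}(\log(x+y)).
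$$
Fix $e$ such that $dp^{-e}\log p\leqslant\frac12\log\frac1r$. The right hand side of \eqref{upper} is then at most ${\rm O}(\#S)+\frac y2\log\frac1r+{\rm O}(\log(x+y))$. Comparison with \eqref{lower} proves the proposition.

\section*{{\S 5.} Multipliers of finite order}

\sub{5.0}{Assumptions and notations}

In subsections 5.1 and 5.2, $f=\eta^{2k}g$ is a non-zero modular function, {\em holomorphic on $\HH$}, whose multiplier has {\em finite order}. Shrinking $\Gamma$, we assume that $g$ is invariant under $\Gamma$. We put $t=\e(z/h)$, where $h$ is now a multiple of the width of $\infty$ such that $\eta^{2k}\in\Q((t))$.

We shall use two results of Calegari, Dimitrov and Tang.

(A) (\cite{CDT}, theorem 1.0.1 and its extension to number fields stated just after it.) Let $\varphi$ be holomorphic on $\HH$ and meromorphic at the cusps. Suppose that $\varphi(\gamma z)=(cz+d)^w\varphi(z)$ for some integer $w$ and all $\gamma$ in a finite index subgroup of $\SL_2(\Z)$. If the coefficients of $\varphi$ at $\infty$ are integers of a number field, then this equation holds on a congruence subgroup.

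(B) (\cite{CDT}, section 4.5, on invariant vectors.) Let $\ell$ be a prime and $\psi:\Gamma(L)\to\Z/\ell\Z$ a homomorphism. Suppose that, for each $\delta\in\SL_2(\Z)$, the homomorphism $\gamma\mapsto\psi(\delta\gamma\delta^{-1})-\psi(\gamma)$ vanishes on some congruence subgroup. Then so does $\psi$.

\sub{5.1}{Integral coefficients in rational weight}

\begin{stm}{Proposition 5}
If the coefficients of $f$ are integers of a number field, then $f$ is of congruence type.
\end{stm}

Let $\mathcal F$ be the field of meromorphic functions on $\HH$ invariant under some congruence subgroup. It is stable under $\SL_2(\Q)$. Hence the set $G$ of $\gamma=\mat abcd\in\SL_2(\Q)$ such that $(cz+d)^{-k}f(\gamma z)/f(z)\in\mathcal F$ is a group. We first show that $G=\SL_2(\Q)$.

Choose an integer $m\geqslant1$ with $mk\in12\Z$. By (A), $f^m=\Delta^{mk/12}g^m$ is modular of weight $mk$ for some $\Gamma(L)$. So $\Gamma(L)\subset G$. Now let $\gamma\in\SL_2(\Q)$ be upper triangular, and put
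$$
\varphi(z)=f(z)^{m-1}f(\gamma z).
$$
The coefficients of $\varphi$ are integers of a number field, and $\varphi^m$ is modular of weight $m^2k$ for a congruence subgroup. Under this subgroup, $\varphi$ transforms in weight $mk$ with a character of order dividing $m$. We apply (A) to $\varphi$ and the kernel of this character. We get $\varphi/f^m\in\mathcal F$, that is $\gamma\in G$. By the Bruhat decomposition, the upper triangular matrices form a maximal subgroup of $\SL_2(\Q)$. Hence $G=\SL_2(\Q)$.

Next, $g^m$ is invariant under $\Gamma(L)$, so $g$ transforms under $\Gamma(L)$ by a character $\psi$ of finite order. For $\delta\in\SL_2(\Z)$, the function $g(\delta z)/g(z)$ lies in $\mathcal F$, because $\delta\in G$ and $\eta^{2k}$ is modular for $\SL_2(\Z)$. This means that $\gamma\mapsto\psi(\delta\gamma\delta^{-1})/\psi(\gamma)$ is trivial on a congruence subgroup. Let $e\geqslant1$ be the least integer such that $\psi^e$ is trivial on some $\Gamma(L')\subset\Gamma(L)$. If a prime $\ell$ divided $e$, then (B) applied to $\psi^{e/\ell}$ on $\Gamma(L')$ would contradict the choice of $e$. So $e=1$ and $g\in\mathcal F$.

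It remains to see that $2k\in\Z$. The product of $g$ with a suitable power of $\Delta$ is a cusp form for a congruence subgroup, with coefficients in a number field. So $g$ has bounded denominators (\cite{Sh}, theorem 3.52). Let $\OO$ be the completed ring of integers of this number field at any finite place. The series $U=\prod_{n\geqslant1}(1-t^{hn})^{2k}$ equals $f/g$ up to a power of $t$, hence lies in the fraction field of $\OO[[t]]$. We have $U^m\in\Z[[t]]$, and $\OO[[t]]$ is integrally closed. Thus $U\in\OO[[t]]$, and its coefficient $-2k$ lies in $\OO$. As this holds at every finite place, $2k\in\Z$.

\sub{5.2}{Functions which are not of congruence type}

\begin{stm}{Proposition 6}
Under the assumptions of subsection 5.0, if $f$ is not of congruence type, then \eqref{short} holds for suitable $c$ and $C$.
\end{stm}

We first reduce to algebraic coefficients. The function $g$ lies in the ring of regular functions of the affine curve $\Gamma\backslash\HH$. This curve is a finite covering of the $j$-line, unramified outside $0$ and $1728$, so the covering is defined over $\overline\Q$. Hence $g=\sum\beta_ig_i$, where the $\beta_i\in\C$ are linearly independent over $\overline\Q$ and the $g_i$ are non-zero regular functions, integral over $\Q[j]$. Each $g_i\in\C((t))$ is algebraic over $\Q((t))$. It thus has finitely many conjugates under ${\rm Aut}(\C)$, and its coefficients lie in a number field. It follows that whenever $a(\lambda)=0$, the corresponding coefficient of every $\eta^{2k}g_i$ vanishes. At least one $\eta^{2k}g_i$ is not of congruence type, and it suffices to treat that one.

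After multiplication by an integer, we may thus assume that $g$ is integral over $\Z[j]$, with coefficients in a number field. Since a power of $\eta^{2k}$ lies in $\Z((t))$, the series $f$ is integral over $\Z((t))$. For $e$ large, $F=t^ef$ is then a power series $\sum a_nt^n$ which is integral over $\Z[[t]]$.

Suppose that $F$ has radius of convergence $\geqslant1$ at a finite place. For each $r<1$, the norm $\max|a_n|r^n$ on series converging in the open unit disc is multiplicative and is at most $1$ on $\Z[[t]]$. By integrality it is at most $1$ on $F$. Letting $r\to1$, we see that the $a_n$ are integral at this place. By proposition 5, this cannot happen at every finite place.

So $F$ has radius of convergence $<1$ at some finite place, and proposition~4 applies to it. We have $a(\lambda)=a_{h\lambda+e}$ and $\log(x+y)\leqslant\log x+y/x$, and \eqref{short} follows.

\sub{5.3}{Proof of theorem 2}

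Let $f$ be any non-zero modular function which is not classical. Note that \eqref{short} holds as soon as the exponents $\lambda$ with $a(\lambda)\ne0$ are infinite in number and have bounded gaps, and in particular when $f$ is strongly non-lacunary.

Suppose first that $f$ has a pole in $\HH$. We follow section 5 of \cite{GO}. The series $F(t)$, defined as in subsection 2.0, extends to a meromorphic function on the unit disc with at least one pole. For a suitable polynomial $Q$, the function $QF$ has exactly one pole of smallest modulus, and this pole is simple. Its $n$-th coefficient is then non-zero for all large $n$. So $F$ cannot have $\deg Q+1$ consecutive vanishing coefficients of large index, and the gaps are bounded.

Suppose now that $f$ is holomorphic on $\HH$. If it is not finite at the cusps, it is strongly non-lacunary by theorems 2 and 3 of \cite{GO}. If its multiplier has infinite order, it is strongly non-lacunary by our theorem 1. In the remaining case, $f$ satisfies the assumptions of subsection 5.0 and is not of congruence type, so proposition 6 applies. This proves theorem 2.

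\sub{5.4}{Proof of theorem 3}

The first assertion follows from theorem 2. Let $f$ be classical. Then $k\geqslant0$ and, for a suitable $L$, $f(Lz)$ is a holomorphic modular form for some $\Gamma_1(L')$, with the theta multiplier if $k\notin\Z$.

If $k=0$, it is constant. If $k=\frac12$, it is a linear combination of unary theta series \cite{SS}, hence lacunary. If $k=1$, its cuspidal part is lacunary (\cite{Se}, 7.6 and 7.7). So is its Eisenstein part. Indeed, the latter is built from series with coefficients $\sum_{d\mid n}\psi_1(d)\psi_2(n/d)$, where $\psi_1\psi_2$ is odd. These vanish when a prime $\equiv-1\pmod{L'}$ divides $n$ exactly once, hence for a set of $n$ of density one. Finally, if $k$ is an integer $\geqslant2$, Serre proved ({\it loc.\ cit.}) that $f(Lz)$ is lacunary exactly when it is a linear combination of cusp forms of CM-type. This proves theorem 3.

\end{document}
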